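\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theta}{\vartheta}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Closed orbits of oscillating fields on the two-torus]{A short proof of the multiplicity theorem\\ for oscillating magnetic fields on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Asselle and Benedetti proved that an oscillating magnetic field on a Riemannian two-torus has infinitely many periodic orbits on almost every energy level below the Ta\u\i manov critical value. We give a short proof of this theorem, on the same range of energies. The only non-elementary result that we quote is Ta\u\i manov's theorem on the existence of minimizing films.
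\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a smooth Riemannian metric and $\sigma$ a smooth $2$-form on the torus $\T^2$. A unit charge in the magnetic field $\sigma$ moves according to the equation
\[
g(\nabla_{\dot\gamma}\dot\gamma,\,\cdot\,)=\sigma(\,\cdot\,,\dot\gamma).
\]
The solutions are called \emph{magnetic geodesics}, and each of them has constant \emph{energy} $k=\frac12|\dot\gamma|^2$. Two closed magnetic geodesics are \emph{geometrically distinct} if they trace different periodic orbits in the tangent bundle.

For exact forms on closed surfaces, Abbondandolo, Macarini, Mazzucchelli and Paternain \cite{AMMP17}, building on \cite{AMP15}, found infinitely many closed magnetic geodesics on almost every subcritical energy level. Their result was later extended to the following class of forms.

\begin{definition}
The form $\sigma$ is \emph{oscillating} if its density with respect to an area form takes both signs.
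\end{definition}

Asselle and Benedetti treated surfaces of higher genus in \cite{AB15} and the torus in \cite{AB17}. The sphere is the subject of \cite{AABMT17}, and Tonelli systems are considered in \cite{AM19}.

To describe the range of energies, orient $\T^2$ so that $\int_{\T^2}\sigma\geq0$. A \emph{film} is a compact, smoothly embedded, positively oriented surface $\Pi\subset\T^2$, which may be empty or disconnected and may have boundary. Writing $l$ for length, we set
\[
\mathcal T_k(\Pi):=\sqrt{2k}\;l(\partial\Pi)+\int_\Pi\sigma .
\]
The \emph{Ta\u\i manov critical value} $\tau_+(g,\sigma)$ is the supremum of those $k$ for which $\mathcal T_k$ is negative on some film in some finite cover of $\T^2$. If $\sigma$ is oscillating, a disc on which $\sigma<0$ shows that $\tau_+(g,\sigma)>0$. Our purpose is to give a simpler proof of the main result of \cite{AB17}.

\begin{theorem}[Asselle--Benedetti]\label{t:main}
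Let $\sigma$ be an oscillating $2$-form on $(\T^2,g)$. For almost every $k\in(0,\tau_+(g,\sigma))$ there are infinitely many geometrically distinct closed magnetic geodesics with energy $k$.
\end{theorem}

\begin{remark}
We do not remove the exceptional set of energies. Assenza, Benedetti and Macarini \cite{ABM26} have recently shown that \emph{every} sufficiently low level carries at least one contractible closed magnetic geodesic.
\end{remark}

The papers on multiplicity quoted above follow the scheme of Bangert's waist theorem \cite{Ban80}, and so do we. Ta\u\i manov's theorem provides a local minimizer $\alpha$ of the action $S_k$. One builds a mountain pass over each iterate $\alpha^n$, obtains compactness from Struwe's monotonicity argument \cite{Str90,Con06}, and has to show that the resulting critical points do not all come from finitely many orbits.

In \cite{AB17} this is done as follows. The local minimizers are continued over an interval of energies, so as to make the minimax values monotone. The action is multivalued, and its critical circles are organized in essential families. These circles are then eliminated one at a time by means of \cite[Theorem 2.6]{AMMP17}, according to which high iterates are not mountain passes; that theorem rests in turn on index iteration theory and on Bangert's homotopy. The case of a contractible $\alpha$ is referred to the argument of \cite{AB15}. We replace all these steps by three observations.

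First, Struwe's argument can be applied at once to a countable dense set of starting points. This gives a single set of full measure on which the mountain-pass lemma holds for \emph{every} starting point. The energy can therefore be fixed before $\alpha$ is chosen, and nothing has to be continued.

Second, we pass to a cover of the loop space on which the action is single-valued, and we let the paths end at \emph{any} loop with action below a given level, slightly lower than that of $\alpha^n$. Deforming just one of the $n$ turns of $\alpha^n$ shows that the minimax values satisfy
\begin{equation}\label{e:intro}
nS_k(\alpha)<c_n\leq nS_k(\alpha)+C .
\end{equation}
If $\alpha$ is not contractible, which is the case studied in \cite{AB17}, this already ends the proof. Indeed, finitely many orbits would confine $c_n/n$ to a locally finite subset of $\R$, and \eqref{e:intro} forbids this. A comparison of this kind was used for closed geodesics by Bangert and Hingston \cite{BH84}.

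Third, if $\alpha$ is contractible, we use that the component of $\{S_k<c_n\}$ containing $\alpha^n$ has bounded depth and has a critical point on its boundary. Near a $\nu$-th iterate, however, every loop below the critical level can be pushed down by an amount proportional to $\nu$. This last fact is a substitute for \cite[Theorem 2.6]{AMMP17}. Its proof keeps the dichotomy used there, which goes back to Gromoll and Meyer \cite{GM69}, but needs only concavity in one case and Jensen's inequality in the other.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s:action} sets up the action functional.
\item Section \ref{s:local} studies it near a critical circle.
\item Section \ref{s:min} derives from Ta\u\i manov's theorem what we need about $\alpha$.
\item Section \ref{s:mp} contains the mountain-pass lemma.
\item Section \ref{s:proof} proves Theorem \ref{t:main}.
\end{itemize}

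\section{The action functional}\label{s:action}

We identify $\T^2$ with $\R^2/\Z^2$, respecting orientations, and lift $g$ and $\sigma$ to the plane. With $b:=\int_{\T^2}\sigma\geq0$, we have $\sigma=d\theta_0+b\,dq^1\wedge dq^2$ for a $\Z^2$-periodic $1$-form $\theta_0$. For each rational line through the origin we fix linear coordinates $(p^1,p^2)$ with $dp^1\wedge dp^2=dq^1\wedge dq^2$ in which the line is $\{p^1=0\}$. The primitive
\[
\theta:=\theta_0+b\,p^1dp^2
\]
of $\sigma$ is invariant under the integer translations along this line.

For $v\in\Z^2$, consider the pairs $(x,T)$, where $T>0$ and $x\in H^1_{\rm loc}(\R,\R^2)$ satisfies $x(s+1)=x(s)+v$. Such a pair represents the curve $t\mapsto x(t/T)$, which projects to a loop of period $T$ and homotopy class $v$. Using the primitive $\theta$ of the line through $v$, we define the \emph{action}
\[
S_k(x,T):=\frac{e(x)}{T}+kT+\int_0^1x^*\theta,\qquad e(x):=\frac12\int_0^1|x'|_x^2\,ds .
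\]
For $v=0$ any primitive may be used, with the same result. Note that
\begin{equation}\label{e:length}
S_k(x,T)\geq\sqrt{2k}\;l(x)+\int_0^1x^*\theta,
\end{equation}
with equality for curves of constant speed $\sqrt{2k}$.

With the Euclidean $H^1$-norm on $x$ and the coordinate $\log T$, these pairs form an affine Hilbert space. Translating $x$ by $w\in\Z^2$ adds $b\det(w,v)$ to the action. Hence $S_k$ is a smooth function on the quotient $\M_v$ of this space by the group
\[
G_v:=\{w\in\Z^2\mid b\det(w,v)=0\}.
\]
The space $\M_v$ is a complete separable Hilbert manifold, and $\M_0$ is the space of contractible loops in $\T^2$. The critical points of $S_k$ on $\M_v$ are the lifts of the closed magnetic geodesics with energy $k$ in the class $v$ (see \cite{Abb13} for background). The actions of two lifts of the same loop differ by an element of $b\Z$.

The $n$-th iterate of $\gamma=(x,T)\in\M_v$ is $\gamma^n:=(x(n\,\cdot),nT)\in\M_{nv}$, and $S_k(\gamma^n)=nS_k(\gamma)$. The time shifts $x\mapsto x(\cdot+s)$ are isometries preserving $S_k$. Since $v\in G_v$, the shifts of a critical point form a compact set, its \emph{critical circle}. If there are only finitely many geometrically distinct closed magnetic geodesics with energy $k$, then a bounded set meets only finitely many critical circles, so all of them are isolated.

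The vector field $-\nabla S_k/\sqrt{1+|\nabla S_k|^2}$ has norm less than $1$, so its flow $\Phi_t$ is complete. Along a flow line $z$ we have
\begin{equation}\label{e:flow}
-\frac{d}{dt}S_k(z)=|\nabla S_k(z)|\,|\dot z|\geq|\dot z|^2 .
\end{equation}
The next compactness statement is standard \cite{Con06,Abb13}. We include its proof because we work on a cover.

\begin{lemma}\label{l:ps}
Let $(x_h,T_h)$ be a sequence in $\M_v$ with $\sup T_h<\infty$, along which $S_k\to c\in\R$ and $|\nabla S_k|\to0$. If $\inf T_h>0$, or if $(v,c)\neq(0,0)$, then a subsequence converges.
\end{lemma}

\begin{proof}
Differentiating with respect to $\log T$ gives $kT_h-e(x_h)/T_h\to0$, so $e(x_h)$ is bounded. If $T_h\to0$ along a subsequence, then $e(x_h)/T_h\to0$ and $l(x_h)\to0$ along it, which forces $v=0$ and $c=0$. Thus $\inf T_h>0$ in either case.

Choose $w_h\in\Z^2$ with $x_h(0)+w_h\in[0,1]^2$. The curves $x_h+w_h$ are bounded in $H^1$, so their actions are bounded. Therefore $b\det(w_h,v)$ is bounded, and the $w_h$ lie in finitely many cosets of $G_v$. So we may take representatives $x_h$ that are bounded in $H^1$. Along a subsequence, $T_h$ converges and $x_h\to x$ weakly and uniformly. With $\xi_h:=x_h-x$ we get
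\[
o(1)=T_h\,dS_k(x_h,T_h)[\xi_h,0]=\int_0^1g_{x_h}(x_h',\xi_h')\,ds+O(\|\xi_h\|_\infty)
=\int_0^1g_{x_h}(\xi_h',\xi_h')\,ds+o(1),
\]
so the convergence is strong.
\end{proof}

\section{Local properties of the action}\label{s:local}

In this section $k$ is fixed and $S:=S_k$. We say that a loop $\beta$ \emph{descends by} $\eps$ if it can be joined to $\{S\leq S(\beta)-\eps\}$ by a path in $\{S\leq S(\beta)\}$.

\begin{lemma}\label{l:shell}
Let $\gamma\in\M_v$ lie on an isolated critical circle. There is $\eps>0$ with the following properties.
\begin{enumerate}[(i)]
\item Every $\beta$ close enough to $\gamma$ with $S(\beta)<S(\gamma)$ descends by $\eps$.
\item If $\gamma$ is a local minimizer, then every path from $\gamma$ to $\{S<S(\gamma)\}$ meets $\{S\geq S(\gamma)+\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the distance from the circle. Choose $r>0$ so that $\mathcal U:=\{\rho\leq2r\}$ contains no other critical points and, if $\gamma$ is a local minimizer, so that $S\geq S(\gamma)$ on $\mathcal U$. The functions $S$ and $\log T$ are bounded on $\mathcal U$. By Lemma \ref{l:ps}, $|\nabla S|$ has a positive lower bound on each closed subset of $\mathcal U$ that misses the circle. By \eqref{e:flow}, no flow line stays in such a subset forever.

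Let $\mu$ be this lower bound on the shell $\{r/2\leq\rho\leq2r\}$. A flow line starting on $\{\rho=r\}$ reaches the boundary of the shell, and by then its action has dropped by at least $\eps:=\mu r/2$.

If $\rho(\beta)<r$ and $S(\beta)<S(\gamma)$, the flow line of $\beta$ leaves $\mathcal U\cap\{S\leq S(\beta)\}$, so it crosses $\{\rho=r\}$. This proves (i). If $\gamma$ is a local minimizer, the previous paragraph gives $S\geq S(\gamma)+\eps$ on $\{\rho=r\}$, and every path as in (ii) crosses this set.
\end{proof}

The following proposition will be needed only when Ta\u\i manov's minimizer is contractible.

\begin{proposition}\label{p:deep}
Let $\gamma\in\M_0$ be a critical point all of whose iterates lie on isolated critical circles. There are $m\in\N$ and $\eps>0$ such that, for every $\nu\in\N$, each $\beta$ with $S(\beta)<S(\gamma^\nu)$ in a suitable neighborhood of $\gamma^\nu$ descends by $\lfloor\nu/m\rfloor\eps$.
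\end{proposition}

\begin{proof}
Write $\gamma=(x,T)$. For $j\in\N$, $y\in H^1([0,j],\R^2)$ and $\lambda>0$ set
\[
A_j(y,\lambda):=\int_0^j\Big(\frac{|y'|_y^2}{2\lambda}+k\lambda+\theta_y(y')\Big)ds ,
\]
and let $H_\nu:=H^1(\R/\nu\Z,\R^2)$. The loops near $\gamma^\nu$ are of the form $\beta=(y(\nu\,\cdot),\nu\lambda)$, with $(y,\lambda)\in H_\nu\times(0,\infty)$ near $(x,T)$, and $S(\beta)=A_\nu(y,\lambda)$. The second derivative of $A_j(\,\cdot\,,T)$ at $x$ has the form
\[
Q_j(\xi)=\int_0^j\Big(\frac{|\xi'|_x^2}{T}+B_1(\xi,\xi')+B_2(\xi,\xi)\Big)ds,
\]
where the bilinear forms $B_1,B_2$ are smooth and $1$-periodic in $s$. We distinguish two cases.

\medskip
\textbf{Case 1:} \emph{$Q_m(\zeta)<0$ for some $m\in\N$ and some $\zeta\in H^1_0([0,m],\R^2)$.}

By continuity there are $r,\kappa>0$ such that, for all $(y,\lambda)$ near $(x,T)$, the function $f(t):=A_m(y+t\zeta,\lambda)$ satisfies $f''\leq-\kappa$ on $[-r,r]$. Replacing $\zeta$ by $-\zeta$ if necessary, we have $f'(0)\leq0$. Then $f$ decreases on $[0,r]$, by at least $\eps:=\kappa r^2/2$.

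Since $x$ is $1$-periodic, this deformation can be applied to $\beta$ on each of the $\lfloor\nu/m\rfloor$ intervals $[im,(i+1)m]$ contained in $[0,\nu]$. The deformations do not affect one another, so $\beta$ descends by $\lfloor\nu/m\rfloor\eps$.

\medskip
\textbf{Case 2:} \emph{$Q_j\geq0$ on $H^1_0([0,j],\R^2)$ for all $j\in\N$.}

Cutting off $\xi\in H_\nu$ near the ends of $[0,N\nu]$ gives $NQ_\nu(\xi)+O(1)\geq0$ as $N\to\infty$. Hence $Q_\nu\geq0$ on $H_\nu$. Any $\xi\in H_\nu$ with $Q_\nu(\xi)=0$ therefore solves the Euler--Lagrange equation of $Q_\nu$, a linear ordinary differential equation of second order that does not depend on $\nu$. The solutions having an integer period form a finite-dimensional vector space, so they have a common period $m\in\N$.

Fix $\nu$ and let $d:=\gcd(m,\nu)$. All null vectors of $Q_\nu$ in $H_\nu$ are $d$-periodic. Consider the projection of $H_\nu$ onto the $d$-periodic functions,
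\[
P\xi:=\frac d\nu\sum_{i=1}^{\nu/d}\xi(\cdot+id).
\]
The form $Q_\nu$ is positive on $\ker P\setminus\{0\}$. Being a compact perturbation of a coercive form, it is coercive on $\ker P$. Hence there is a ball $\mathcal B\subset H_\nu$ centered at $x$ such that $A_\nu(\,\cdot\,,\lambda)$ is convex on $\mathcal B\cap(y+\ker P)$, for all $y\in\mathcal B$ and all $\lambda$ near $T$.

The shifts $y(\cdot+id)$ lie in this convex set, they all have the same action, and $Py$ is their barycenter. By Jensen's inequality, the action is at most $S(\beta)$ on the segment from $y$ to $Py$. This segment ends at the $(\nu/d)$-th iterate of the loop
\[
\delta:=\big((Py)(d\,\cdot),\,d\lambda\big).
\]
We have $S(\delta)\leq\frac d\nu S(\beta)<S(\gamma^d)$, and $\delta\to\gamma^d$ as $\beta\to\gamma^\nu$. By Lemma \ref{l:shell}.(i), $\delta$ descends by some $\eps>0$, which can be chosen to work for all the divisors $d$ of $m$. Iterating the descending path $\nu/d$ times, we see that $\beta$ descends by $(\nu/d)\eps\geq\lfloor\nu/m\rfloor\eps$.
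\end{proof}

\section{Local minimizers}\label{s:min}

We quote the following theorem of Ta\u\i manov \cite{Tai92a,Tai92b,Tai92c}. Another proof is given in \cite[Theorem 8.5 and Appendix C]{CMP04}; see also \cite[Section 6]{AB15}.

\begin{theorem}[Ta\u\i manov]\label{t:tai}
Let $\sigma$ be a $2$-form with non-negative integral on a closed oriented Riemannian surface, and let $k>0$. If $\mathcal T_k$ takes a negative value, then it attains its infimum over all films.
\end{theorem}

Part (i) of the next proposition is known \cite{AMP15}. We give a direct proof by cutting and pasting, in the manner of Hedlund \cite{Hed32}.

\begin{proposition}\label{p:waist}
Suppose that $\mathcal T_k$ is negative on some film in $\T^2$. Then there are $v\in\Z^2$, $\alpha\in\M_v$ and $C>0$ such that, for all $n\in\N$:
\begin{enumerate}[(i)]
\item $\alpha^n$ is a local minimizer of $S_k$ on $\M_{nv}$;
\item if $v=0$, then $S_k(\alpha)<0$;
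\item $\alpha^n$ can be joined to $\{S_k<nS_k(\alpha)-1\}$ by a path in $\{S_k\leq nS_k(\alpha)+C\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi$ be a minimizing film. Since $\mathcal T_k(\varnothing)=0$ and $\mathcal T_k(\T^2)=b\geq0$, its boundary is not empty. Let $\alpha_1,\dots,\alpha_r$ be the oriented components of $\partial\Pi$, parametrized with speed $\sqrt{2k}$. If one of them is not contractible, we take a lift of it as $\alpha$.

Otherwise, each $\alpha_i$ is the boundary of a disc $D_i$, up to a sign $\epsilon_i=\pm1$. These discs are pairwise nested or disjoint, so they do not cover $\T^2$. The function $1_\Pi-\sum\epsilon_i1_{D_i}$ does not jump across any $\alpha_i$. It is therefore a constant $\iota$ off $\partial\Pi$, and evaluating it outside the discs gives $\iota\in\{0,1\}$. Thus
\[
\sum_iS_k(\alpha_i)=\mathcal T_k(\Pi)-\iota b<0,
\]
and we take as $\alpha$ a component with negative action. This settles (ii).

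\medskip
We prove (i). Let $U\subset\T^2$ be a thin annulus around $\alpha$ that misses the other components. On $U$ the form $\sigma$ has a primitive $\eta$ vanishing at the points of $\alpha$. After shrinking $U$ we have $|\eta|\leq\sqrt{2k}$, so that
\[
F(\delta):=\sqrt{2k}\;l(\delta)+\int_\delta\eta\ \geq\ 0
\]
for every loop $\delta$ in $U$. We say that $\delta$ has degree $n$ if it is homotopic to $\alpha^n$ in $U$.

If $\delta$ is smooth, embedded and of degree $1$, then replacing $\alpha$ by $\delta$ in $\partial\Pi$ gives a film on which $\mathcal T_k$ has the value $\mathcal T_k(\Pi)+F(\delta)-F(\alpha)$. Hence $F(\delta)\geq F(\alpha)$. By rounding corners, the same holds for simple polygons of degree $1$.

A closed polygon $\delta$ of degree $n$ in general position can be split at its double points into simple closed polygons. Their degrees belong to $\{-1,0,1\}$ and add up to $n$, so at least $n$ of them have degree $1$. As $F\geq0$, it follows that $F(\delta)\geq nF(\alpha)$. By density, this holds for all $H^1$-loops of degree $n$ in $U$. For $\beta$ near $\alpha^n$, inequality \eqref{e:length} and Stokes' theorem now give
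\[
S_k(\beta)-S_k(\alpha^n)\geq F(\beta)-nF(\alpha)\geq0 .
\]

\medskip
For (iii), we first note that some closed curve in $\R^2$ has negative action. If $b>0$, the boundary of $[0,N]^2$, run clockwise with unit speed, has action $O(N)-bN^2$. If $b=0$, then $\theta=\theta_0$ is defined on $\T^2$ and $\sum S_k(\alpha_i)=\mathcal T_k(\Pi)<0$. In this case we connect $\alpha_1^N,\dots,\alpha_r^N$ to a base point by fixed arcs, each run back and forth. The resulting loop is null-homologous, hence contractible, and has action $N\mathcal T_k(\Pi)+O(1)$.

Write $\alpha=(x_0,T_0)$. Go from $x_0(0)$ to a closed curve with negative action, run around it many times, and proceed to $x_0(1)$. This gives a curve $(x_1,T_1)$ with the same endpoints as $\alpha$ and with action less than $S_k(\alpha)-1$. Set
\[
\mu_t:=(1-t)(x_0,T_0)+t(x_1,T_1),\qquad t\in[0,1].
\]
All these curves go from $x_0(0)$ to $x_0(1)$. Following $\mu_t$ by $n-1$ turns of $\alpha$, we obtain a path in $\M_{nv}$ that starts at $\alpha^n$ and has action $S_k(\mu_t)+(n-1)S_k(\alpha)$. So (iii) holds with any $C>\max_tS_k(\mu_t)-S_k(\alpha)$.
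\end{proof}

\section{The minimax values and the mountain-pass lemma}\label{s:mp}

For $\beta\in\M_v$, $a\in\R$ and $k>0$ we define
\[
c(k;\beta,a):=\inf\Big\{\max S_k\circ u\ \Big|\ u\in C^0([0,1],\M_v),\ u(0)=\beta,\ S_k(u(1))<a\Big\},
\]
with $\inf\varnothing=+\infty$. When $k$ increases, $S_k$ increases and the class of paths shrinks. Hence $c(\,\cdot\,;\beta,a)$ is non-decreasing. Fix a countable dense set $\mathcal D_v\subset\M_v$ for every $v\in\Z^2$.

\begin{definition}
An energy $k>0$ is \emph{good} if, for all $v\in\Z^2$, $\beta\in\mathcal D_v$ and $a\in\Q$, the function $c(\,\cdot\,;\beta,a)$ is either infinite at $k$, or finite near $k$ and differentiable at $k$.
\end{definition}

Since only countably many monotone functions are involved, almost every energy is good by Lebesgue's theorem.

\begin{lemma}\label{l:mp}
Let $k$ be good, let $\beta\in\M_v$ be arbitrary and let $a\in\Q$. Assume that $c:=c(k;\beta,a)$ satisfies $S_k(\beta)<c<\infty$ and $(v,c)\neq(0,0)$. Let $\mathcal V$ be the component of $\{S_k<c\}$ containing $\beta$. Then $S_k\geq a$ on $\mathcal V$, and $\partial\mathcal V$ contains a critical point of $S_k$ with action $c$.
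\end{lemma}

\begin{proof}
The set $\mathcal V$ is open and path connected, and $S_k=c$ on $\partial\mathcal V$. Along a path in $\mathcal V$ the maximum of $S_k$ is less than $c$. This shows that $S_k\geq a$ on $\mathcal V$, and also that $c(k;\beta',a)=c$ for all $\beta'\in\mathcal V$. So we may assume that $\beta\in\mathcal D_v$.

Let $R$ be larger than the derivative of $c(\,\cdot\,;\beta,a)$ at $k$. For every small $\eps>0$ there is a path $u$ with $u(0)=\beta$, $S_{k+\eps}(u(1))<a$ and
\begin{equation}\label{e:struwe}
S_k(u(s))+\eps\,T(u(s))=S_{k+\eps}(u(s))\leq c+R\eps\qquad\text{for all }s\in[0,1],
\end{equation}
where $T(\cdot)$ denotes the period. The path $\Phi_1\circ u$ starts in $\mathcal V$ and ends in $\{S_k<a\}$. Therefore there is $s$ such that the flow line $z(t):=\Phi_t(u(s))$ satisfies $z(1)\in\partial\mathcal V$.

By \eqref{e:struwe} we have $c\leq S_k(z(t))\leq c+R\eps$ for $t\in[0,1]$, and $T(z(0))\leq R$. Since $\log T$ varies with speed at most $1$, we get $T(z(t))\leq3R$ for $t\in[0,1]$. Moreover, \eqref{e:flow} gives
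\[
\int_0^1|\dot z|^2\,dt\leq R\eps .
\]
Thus $|\dot z|\leq\sqrt{R\eps}$ at some point $z_\eps$ of this arc, and $z_\eps$ is within distance $\sqrt{R\eps}$ of $z(1)\in\partial\mathcal V$. As $\eps\to0$, we have $|\nabla S_k(z_\eps)|\to0$ and $S_k(z_\eps)\to c$. By Lemma \ref{l:ps}, the points $z_\eps$ accumulate at a critical point, which lies on $\partial\mathcal V$.
\end{proof}

\section{The proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $k<\tau_+(g,\sigma)$, then $\mathcal T_k$ takes a negative value on some finite cover. There are countably many such covers, each of them is a torus, and infinitely many geometrically distinct closed magnetic geodesics on a finite cover project to infinitely many on $\T^2$. It is therefore enough to treat a good energy $k$ for which $\mathcal T_k$ takes a negative value on $\T^2$ itself. We fix such a $k$ and write $S:=S_k$.

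Assume that every closed magnetic geodesic with energy $k$ is, up to a time shift, an iterate of one of $\gamma_1,\dots,\gamma_r$. Then all critical circles are isolated. Let $\alpha\in\M_v$ and $C$ be given by Proposition \ref{p:waist}. For each $n\in\N$ choose a rational number $a_n$ with $nS(\alpha)-1<a_n<nS(\alpha)$, and set $c_n:=c(k;\alpha^n,a_n)$. Lemma \ref{l:shell}.(ii) and Proposition \ref{p:waist} give
\begin{equation}\label{e:bounds}
nS(\alpha)<c_n\leq nS(\alpha)+C .
\end{equation}
If $v=0$, then $S(\alpha)<0$ and so $c_n\to-\infty$. Hence Lemma \ref{l:mp} applies for all large $n$, whatever $v$ is. It provides a critical point with action $c_n$ on the boundary of the component $\mathcal V_n$ of $\{S<c_n\}$ containing $\alpha^n$. Up to a time shift, this point is the $\nu_n$-th iterate of a lift of some $\gamma_j$. Passing to a subsequence, we may assume that $j$ does not depend on $n$. Let $w\in\Z^2$ be the class of $\gamma_j$, so that $\nu_nw=nv$, and let $s_0$ be the action of one of its lifts to $\M_w$.

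\medskip
\textbf{Case 1: $v\neq0$.} We have $c_n\in\nu_n(s_0+b\Z)$ and $\nu_n/n=|v|/|w|$. Therefore
\[
\frac{c_n}{n}\in\frac{|v|}{|w|}\,(s_0+b\Z),
\]
and this set has no accumulation point in $\R$. But by \eqref{e:bounds} the numbers $c_n/n$ are larger than $S(\alpha)$ and converge to $S(\alpha)$, a contradiction.

\medskip
\textbf{Case 2: $v=0$.} Now $w=0$ and $\nu_ns_0=c_n\to-\infty$, so $\nu_n\to\infty$. Let $m$ and $\eps$ be the constants of Proposition \ref{p:deep} for $\gamma_j$; by invariance they also work for its time shifts. A loop in $\mathcal V_n$ close enough to our critical point descends by $\lfloor\nu_n/m\rfloor\eps$. The descending path lies in $\{S<c_n\}$, so it remains in $\mathcal V_n$, where $S\geq a_n$. Consequently
\[
\lfloor\nu_n/m\rfloor\,\eps<c_n-a_n<C+1,
\]
which is false for large $n$.
\end{proof}

\end{document}
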